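\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\pa}{\partial}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\da}{\mathsf d}
\newcommand{\eh}{\epsilon_h}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Limit points of the quasi-stationary distribution and of the first exit point law for a multi-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the dynamics $dX_t=-\nabla f(X_t)dt+\sqrt h\,dB_t$, killed at the boundary of a bounded domain $\Omega$. The Morse potential $f$ may have any number of deepest wells, all left at the height $\min_{\pa\Omega}f$. We show that, as $h\to0$, the limit points of the quasi-stationary distribution and of the associated exit point law lie in an explicit simplex, computed from the Taylor series of $f$ at finitely many points. For a generic smooth potential with these Taylor series, every point of the simplex is a limit point. In particular, the quasi-stationary distribution of a Morse double well need not converge. For two wells, we describe the repartition in all regimes and find the exact exponential rate of the tunneling term. For analytic potentials on an interval, we prove convergence without any non-degeneracy assumption.

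\noindent\textbf{AMS classification}: 35P15, 35P20, 60J60.
\end{abstract}

\section{Setting and results}

\subsection{Quasi-stationary distribution and aim of the paper}

Let $\overline\Omega$ be a smooth, compact, connected, oriented Riemannian manifold of dimension $d\ge1$ with nonempty boundary, for instance the closure of a smooth bounded domain of $\mathbb R^d$. Let $f\in C^\infty(\overline\Omega)$ be normalized by $\min f=0$. We study the overdamped Langevin dynamics
\[
dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t
\]
up to its first exit time $\tau_\Omega$ from $\Omega$. Set
\[
L=-\frac h2\Delta+\nabla f\cdot\nabla,\qquad d\mu=(\pi h)^{-d/2}e^{-2f/h}dx,\qquad \cE(u,v)=\frac h2\int_\Omega\nabla u\cdot\nabla v\,d\mu .
\]
We write $\cE(u)=\cE(u,u)$, and $\lp\cdot,\cdot\rp$, $\|\cdot\|$ refer to $L^2(\mu)$. Let $\lambda_h$ be the principal Dirichlet eigenvalue of $L$, with eigenfunction $u_h>0$, $\|u_h\|=1$.

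The quasi-stationary distribution $\nu_h$ is the long time limit of the law of $X_t$ conditioned on $t<\tau_\Omega$. Let $\rho_h$ be the law of $X_{\tau_\Omega}$ when $X_0$ has law $\nu_h$. By \cite{LLLP}, $\nu_h$ is proportional to $u_h\mu$ and $\rho_h$ has a density proportional to $-\pa_nu_h\,e^{-2f/h}$. Green's formula thus gives, for $\Phi\in C^\infty(\overline\Omega)$,
\begin{equation}\label{exit}
\int\Phi\,d\nu_h=\frac{\lp u_h,\Phi\rp}{\lp u_h,1\rp},\qquad
\int\Phi\,d\rho_h=\frac{\lambda_h\lp u_h,\Phi\rp-\cE(u_h,\Phi)}{\lambda_h\lp u_h,1\rp}.
\end{equation}

Le Peutrec and Nectoux \cite{LN} studied how $\nu_h$ is shared between two wells of equal depth as $h\to0$. They reduce the problem to a symmetric $2\times2$ matrix with diagonal entries $\alpha_1(h),\alpha_2(h)$ and off-diagonal entry $\varepsilon(h)$. They then solve it in two extreme regimes: \textbf{[H1]}, where $\varepsilon=o(\alpha_1-\alpha_2)$, and \textbf{[H2]}, where $\alpha_1-\alpha_2=o(\varepsilon)$. For wells with disjoint closures they obtain the bound $\varepsilon=O(e^{-c/h})$, and they can verify \textbf{[H2]} only when $f$ is globally symmetric \cite[Remark 3]{LN}.

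Our aim is to decide whether $(\nu_h,\rho_h)$ converges, and to what, without such hypotheses and for any number of wells. Theorem~\ref{t1} confines the limit points to an explicit simplex, and Theorem~\ref{t2} shows that this simplex is optimal. Theorem~\ref{t3} covers the whole transition between \textbf{[H1]} and \textbf{[H2]} for two separated wells. Theorem~\ref{t4} shows that in dimension one analyticity restores convergence.

\subsection{Relation to the existing literature}

Sharp asymptotics of the small eigenvalues of $L$ go back to \cite{BEGK,BGK,HKN}, and to \cite{HN} for Dirichlet conditions. Barriers of equal height are treated in \cite{Mi} in the absence of a boundary. The concentration of $\nu_h$ and $\rho_h$ for a unique deepest well is the subject of \cite{DLLN}, and \cite{LLN} deals with other initial conditions. For several deepest wells, the closest work we know is \cite{LN}.

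Several of our tools are borrowed. Replacing a metastable diffusion by a finite chain or an electrical network is a well established idea, see \cite{BEGK,RS,AJ}. The local profiles of Lemma~\ref{gate} are a variant of the Gaussian quasi-modes of \cite{BLM}, and we pair them with a divergence-free current as in Thomson's principle. Theorem~\ref{t3} adapts the interaction matrix of Helffer and Sj\"ostrand \cite{HS}. The sensitivity of a double-well ground state to tiny perturbations is Simon's ``flea on the elephant'' \cite{Si}. Divergence at zero temperature is known for Gibbs measures of lattice systems \cite{ER,CH,CR}, and the use of tame geometry to prove convergence of such measures is due to Br\'emont \cite{Br}. Note that the Gibbs measure of a Morse function always converges, so the divergence found here is caused by the killing.

\subsection{Multi-well potential}\label{geom}

For $x\in\overline\Omega$, let $\mathsf H_f(x)$ be the infimum of $\max f\circ\gamma$ over all paths $\gamma$ from $x$ to $\pa\Omega$. Our assumption is the following.
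\begin{itemize}
\item[] \textbf{[H-Wells]}: $f$ and $f|_{\pa\Omega}$ are Morse, $\nabla f\ne0$ on $\pa\Omega$, and $H:=\min_{\pa\Omega}f>0$. Moreover $\mathsf H_f(x)-f(x)\le H$ for all $x$, with strict inequality unless $f(x)=0$.
\end{itemize}
In words, the wells of maximal depth are left at the height $H$. Shallower wells and other critical points are unrestricted. A positive maximum of $\mathsf H_f-f$ can only be attained at a local minimum of $f$. Hence \textbf{[H-Wells]} follows from the assumptions (A0)--(A3) of \cite{DLLN}. It also follows from the assumption of \cite{LN}, namely:
\begin{itemize}
\item[] \textbf{[H-Well]}: the first sentence of \textbf{[H-Wells]} holds, and $f$ has exactly two local minima $x_1,x_2$ in $\Omega$, both global. The set $\{f<H\}$ has two components $C_1\ni x_1$ and $C_2\ni x_2$, and the closure of each meets $\pa\Omega$.
\end{itemize}

Assume \textbf{[H-Wells]}. We use the following vocabulary.
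\begin{itemize}
\item A \emph{cluster} is a component of $\{f\le H\}$ containing a global minimum.
\item A \emph{well} is a component $C_i$ of $\{f<H\}$ contained in a cluster. It is \emph{deep} if it contains a global minimum.
\item A \emph{boundary gate} is a point of a cluster lying on $\pa\Omega$. An \emph{interior gate} is a point common to the closures of two distinct wells.
\end{itemize}
Every cluster has a boundary gate, because $\mathsf H_f=H$ at the global minima. A boundary gate $z$ minimizes $f|_{\pa\Omega}$ and is not isolated in $\{f\le H\}$, so $\pa_nf(z)>0$. It is adjacent to a single well, whose index we denote by $z^+$. By the Morse lemma, an interior gate $z$ is a saddle point of index one. It is adjacent to two wells, with indices $z^+$ and $z^-$. A cluster is the union of the closures of its wells, so its wells and interior gates form a connected graph.

Throughout, $c$ and $C$ are positive constants independent of $h$ that may change from line to line, and estimates hold for $h$ small enough.

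\subsection{Results}

\noindent\textbf{Preliminary analysis of a finite network}

\noindent For a global minimum $x$, let $m_x(h)$ be the $\mu$-measure of a small fixed ball around $x$. It has a full expansion in $h$ with leading term $(\det\Hess f(x))^{-1/2}$. Put $m_i=\sum_{x\in C_i}m_x$, so that $m_i=0$ if $C_i$ is not deep.

Lemma~\ref{gate} attaches to each gate $z$ a formal series, computed recursively from the Taylor expansions of the data at $z$. We let $c_z(h)>0$ be any function with this series as asymptotic expansion. It has the form
\begin{equation}\label{cz}
c_z\sim\frac{\pa_nf(z)}{\sqrt{\pi\det\Hess f|_{\pa\Omega}(z)}}\Big(1+\sum_{k\ge1}c_{z,k}h^k\Big)
\quad\text{or}\quad
c_z\sim\frac{\sqrt h\,|\lambda_-(z)|}{2\pi\sqrt{|\det\Hess f(z)|}}\Big(1+\sum_{k\ge1}c_{z,k}h^k\Big)
\end{equation}
for boundary and interior gates respectively. Here $\lambda_-(z)$ is the negative eigenvalue of $\Hess f(z)$. On vectors $v=(v_i)$ indexed by the wells, define
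\[
Q(v)=\sum_{z\text{ gate}}c_z(v_{z^+}-v_{z^-})^2,\qquad M(v)=\sum_im_iv_i^2,
\]
with $v_{z^-}=0$ for a boundary gate. The same letters denote the associated bilinear forms and matrices. For a cluster $K$, let $\Lambda_K(h)$ be the minimum of $Q/M$ over the vectors supported on the wells of $K$.

\begin{proposition}\label{p1}
For each cluster $K$, the minimum $\Lambda_K$ is attained at a unique vector $\psi^K$ with $\sum_im_i\psi^K_i=1$, and $\psi^K$ is positive on the wells of $K$. The measures
\[
\nu_h^K=\sum_i\psi^K_i\sum_{x\in C_i,\ f(x)=0}m_x\,\delta_x,\qquad
\rho_h^K=\frac1{\Lambda_K}\sum_{z\in K\cap\pa\Omega}c_z\,\psi^K_{z^+}\,\delta_z
\]
are probability measures. Their weights and $\Lambda_K$ have full expansions in $\sqrt h$, determined by those of the $c_z$ and $m_x$. In particular $(\nu_h^K,\rho_h^K)$ has a limit $(\nu^K,\rho^K)$.
\end{proposition}

Call $K$ \emph{leading} if $\Lambda_K\le\Lambda_{K'}+O(h^\infty)$ for every cluster $K'$, that is, if its series is minimal in the lexicographic order. Let $\cR\neq\emptyset$ be the set of leading clusters, and put
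\[
\mathcal S(f)=\text{convex hull of }\{(\nu^K,\rho^K):K\in\cR\}.
\]
This is a simplex of dimension $\#\cR-1$. For given $\overline\Omega$ and given wells, it depends only on the Taylor series of $f$ at the global minima and at the gates.

\medskip\noindent\textbf{Results for any number of wells}

\begin{theorem}\label{t1}
Assume \textbf{[H-Wells]}. Let $O_x\subset\Omega$ be disjoint open neighborhoods of the global minima, and $\Sigma_z\subset\pa\Omega$ disjoint open neighborhoods of the boundary gates. Then, for every cluster $K$ and every $F\in C^\infty(\pa\Omega)$,
\begin{gather}
\sum_x\nu_h(O_x)=1+O(e^{-c/h}),\qquad \sum_{z\in K}\rho_h(\Sigma_z)=\nu_h(K)+O(e^{-c/h}),\label{conc}\\
\int F\,d\rho_h=\sum_zF(z)\rho_h(\Sigma_z)+O(h).\label{smoothF}
\end{gather}
Set $\omega_K(h)=\nu_h(K)/\sum_{K'\in\cR}\nu_h(K')$ for $K\in\cR$. Then
\begin{equation}\label{main}
\nu_h(O_x)=\sum_{K\in\cR}\omega_K\,\nu^K_h(\{x\})+O(h^\infty),\qquad
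\rho_h(\Sigma_z)=\sum_{K\in\cR}\omega_K\,\rho^K_h(\{z\})+O(h^\infty),
\end{equation}
and $\lambda_h=h^{-1/2}e^{-2H/h}(\min_K\Lambda_K+O(h^\infty))$.

Consequently, all weak limit points of $(\nu_h,\rho_h)$ belong to $\mathcal S(f)$. If there is only one leading cluster, then $(\nu_h,\rho_h)$ converges, and $\nu_h(O_x)$ and $\rho_h(\Sigma_z)$ have full expansions in $\sqrt h$.
\end{theorem}

The next result shows that the Taylor series say nothing more about the weights $\omega_K$. Fix small closed balls around the global minima and a small $\delta>0$. Let $\mathcal F$ be the set of $\tilde f\in C^\infty(\overline\Omega)$ such that $\tilde f-f$ is supported in these balls, vanishes to infinite order at their centers, and has $C^2$ norm less than $\delta$. With the $C^\infty$ topology, $\mathcal F$ is a Baire space. Each $\tilde f\in\mathcal F$ is strictly convex and less than $H$ on the balls. It therefore satisfies \textbf{[H-Wells]} with the same wells, gates and series as $f$, and $\mathcal S(\tilde f)=\mathcal S(f)$.

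\begin{theorem}\label{t2}
Assume \textbf{[H-Wells]}. For all $\tilde f$ in a dense $G_\delta$ subset of $\mathcal F$, the set of limit points of $(\nu_h,\rho_h)$ is the whole simplex $\mathcal S(f)$. Hence $\nu_h$ converges for every potential in $\mathcal F$ if and only if there is exactly one leading cluster.
\end{theorem}

For example, take $f=(x^2-1)^2$ on $[-b,b]$ with $1<b<\sqrt2$. There are arbitrarily $C^\infty$-small perturbations of $f$, satisfying \textbf{[H-Well]}, for which every measure $\omega\delta_{-1}+(1-\omega)\delta_1$, $0\le\omega\le1$, is a limit point of $\nu_h$.

\medskip\noindent\textbf{Results for two wells}

\noindent Assume \textbf{[H-Well]}, and put $D_i=\det\Hess f(x_i)$ and $\kappa_i=\lim_{h\to0}m_i^{-1}\sum_{z\in\pa C_i\cap\pa\Omega}c_z$. When the wells touch there is a single cluster, and the limit always exists.

\begin{corollary}\label{cor}
Assume \textbf{[H-Well]} and $\overline C_1\cap\overline C_2\ne\emptyset$. If $\kappa_1<\kappa_2$, then $\nu_h(C_1)=1+O(\sqrt h)$, and symmetrically if $\kappa_2<\kappa_1$. If $\kappa_1=\kappa_2$, then
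\[
\nu_h(C_i)=\frac{D_i^{-1/2}}{D_1^{-1/2}+D_2^{-1/2}}+O(\sqrt h),\qquad
\rho_h(\Sigma_z)=\frac{c_z}{\sum_{z'}c_{z'}}+O(\sqrt h),
\]
where $z'$ runs over all boundary gates.
\end{corollary}

The case $\kappa_1=\kappa_2$, $D_1\ne D_2$ falls under neither \textbf{[H1]} nor \textbf{[H2]}. The other cases are in \cite{LN}.

Suppose now that $\overline C_1\cap\overline C_2=\emptyset$. The Agmon distance $\da$ is the infimum of $\int|\nabla f(\gamma)||\dot\gamma|$ over paths in $\overline\Omega$. Put $\da_i=\da(x_i,\cdot)$ and $S=\da(x_1,x_2)$. Then $\da_i\ge f$. Also $S>2H$, because every path from $x_1$ to $x_2$ reaches a height at least $H+c$.

Fix small closed geodesic balls $B_i$ centered at $x_i$, with $\da_i\le H/20$ on the doubled ball $2B_i$. For $\{i,j\}=\{1,2\}$, let $\Omega_i$ be the component of $\Omega\setminus B_j$ containing $x_i$. Let $\ell_i(h)$ be the principal Dirichlet eigenvalue of $L$ in $\Omega_i$.

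\begin{theorem}\label{t3}
Assume \textbf{[H-Well]} and $\overline C_1\cap\overline C_2=\emptyset$. There is $w(h)>0$, given by \eqref{w} below, such that $h\ln w(h)\to-S$ and
\begin{equation}\label{cross}
\frac{\nu_h(C_1)}{\nu_h(C_2)}=\sqrt{\frac{m_1}{m_2}}\,\Big(\xi+\sqrt{1+\xi^2}\Big)\big(1+O(e^{-c/h})\big),\qquad \xi(h)=\frac{\ell_2-\ell_1}{2w}.
\end{equation}
Moreover:
\begin{enumerate}
\item[i)] If $\overline C_1$ is the only leading cluster, then $h\ln\nu_h(C_2)\to-(S-2H)$.
\item[ii)] Suppose that for some $R>S/2$ there is an isometry $\iota$ between open neighborhoods of $\{\da_1\le R\}$ and $\{\da_2\le R\}$ in $\overline\Omega$, with $\iota(x_1)=x_2$ and $f\circ\iota=f$. Then $\xi=O(e^{-c/h})$ and $\nu_h(C_i)=\frac12+O(e^{-c/h})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The regimes \textbf{[H1]} and \textbf{[H2]} correspond to $\xi\to\pm\infty$ and $\xi\to0$. Item ii) gives a geometric condition for the second regime that needs no global symmetry. For instance, let $f=(x^2-1)^2+y^2$ satisfy \textbf{[H-Well]} with $H<1$ on a planar domain containing $[-1,1]\times\{0\}$, so that $S=2$. It is enough that $\overline\Omega\cap\{f<R\}$ be symmetric in $x$ for some $R>1$.
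\end{remark}

\noindent\textbf{Results for analytic potentials}

\begin{theorem}\label{t4}
Let $\overline\Omega=[a,b]$. Let $f$ be real analytic near $[a,b]$, with a strict local minimum in $(a,b)$. Then $\nu_h$ and $\rho_h$ converge weakly as $h\to0$.
\end{theorem}

Here neither \textbf{[H-Wells]} nor the Morse condition is needed.

Two questions remain open. We do not know whether analytic data force convergence when $d\ge2$ and several clusters are leading. Apart from Theorem~\ref{t4}, we also do not treat deepest wells that are left above the height $\min_{\pa\Omega}f$.

\section{Proofs of the main results}

We write $s=\sqrt h$ and $\eh=h^{-1/2}e^{-2H/h}$.

\subsection{Proof of Proposition~\ref{p1}}\label{s21}

The matrix $Q$ is block diagonal, with one block $Q_K$ per cluster. Let $n$ be the number of wells of $K$. The graph of $K$ is connected and has a boundary gate, so $cs\le Q_K\le C$. By Cramer's rule, the bounded matrix $sQ_K^{-1}$ has a full expansion in $s$.

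For a large constant $b$, write $Q_K=b(I-P)$. Then $P$ has nonnegative entries and norm less than $1$, and $P_{ij}\ge cs$ for adjacent wells. So every entry of $Q_K^{-1}=b^{-1}\sum_kP^k$ is at least $cs^{n-1}$. Consider the symmetric matrix
\[
\cT_K=s\,M^{1/2}Q_K^{-1}M^{1/2},
\]
restricted to the deep wells of $K$. It is bounded, has a full expansion in $s$, and has all entries at least $a:=cs^n$. Its top eigenvalue is $s/\Lambda_K$. By the Perron--Frobenius theorem this eigenvalue is simple, with a positive eigenvector $e$. Thus the minimizer $\psi^K$ is a positive multiple of $Q_K^{-1}M^{1/2}e$, and $\psi^K=O(1/s)$.

We claim that
\begin{equation}\label{gap}
\text{all other eigenvalues of }\cT_K\text{ are at most }s/\Lambda_K-a .
\end{equation}
Let $\mathbf 1=(1,\dots,1)$ and $\cT'=\cT_K-a\mathbf 1\mathbf 1^{T}$. By rank-one interlacing, the second eigenvalue of $\cT_K$ is at most the top eigenvalue $\tau'$ of $\cT'$. Since $\cT'$ has nonnegative entries, $\tau'$ has a unit eigenvector $e'$ with nonnegative entries. Then $e'\cdot\cT_Ke'=\tau'+a(\mathbf 1\cdot e')^2\ge\tau'+a$, which proves \eqref{gap}.

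Truncate the expansion of $\cT_K$ at an order $k>n$. The result is a symmetric matrix polynomial in $s$. By Rellich's theorem \cite[Chapter II]{Ka}, its eigenvalues and unit eigenvectors can be chosen analytic near $s=0$, and one branch is the largest for small $s>0$. By \eqref{gap}, this branch approximates $s/\Lambda_K$ and $e$ up to $O(s^{k+1-n})$. Since $k$ is arbitrary, both have full expansions.

Summing the components of $Q\psi^K=\Lambda_KM\psi^K$ shows that $\rho_h^K$ has mass one, and $\nu_h^K$ has mass one by normalization. Since $cs\le\Lambda_K\le C$, the number $\Lambda_K$ and the weights of both measures have Laurent expansions in $s$. They are bounded, so no negative power occurs. \qed

\subsection{Quasi-modes}

Near each gate $z$ there are coordinates $(t,y)\in\mathbb R\times\mathbb R^{d-1}$, centered at $z$ and orthogonal at $z$, in which
\[
f=H-t^p+|y|^2 .
\]
For an interior gate, $p=2$ and this is the Morse lemma. For a boundary gate, $p=1$ and $\overline\Omega=\{t\ge0\}$: take Morse coordinates $y$ for $f|_{\pa\Omega}$, extend them along the normals, and put $t=f|_{\pa\Omega}(y)-f$. For a small fixed $r>0$, let
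\[
U_z=\{|t|^p<2r,\ |y|^2<3r\},\qquad U_z^\pm=\{\pm t>0,\ r<|t|^p<2r,\ |y|^2<r/2\}.
\]
The boxes $U_z$ have disjoint closures, and $\overline{U_z^\pm}\subset C_{z^\pm}$. There is no $U_z^-$ for a boundary gate.

In each well fix a small ball $A_i$ that is relatively compact in $C_i$ and disjoint from the boxes. Let $\bar u_i$ be the mean of $u$ over $A_i$ for the volume $dx$, and $\bar u=(\bar u_i)$.

\begin{lemma}\label{poinc}
There is $c>0$ such that, for all $u\in H_0^1(\Omega)$ and every gate $z$,
\[
\|u-\bar u_{z^\pm}\|_{L^2(U_z^\pm,dx)}+\Big\|u-\sum_{i\text{ deep}}\bar u_i1_{C_i}\Big\|\le e^{(H-c)/h}\,\cE(u)^{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose that two small balls $A,A'$ lie in the same component of $\{f<\sigma\}$. The unweighted Poincar\'e inequality along a chain of balls gives
\[
\|u-\mathrm{mean}_{A'}u\|_{L^2(A,dx)}\le C\|\nabla u\|_{L^2(\{f<\sigma\},dx)}\le h^{-C}e^{\sigma/h}\cE(u)^{1/2}.
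\]
If this component meets $\pa\Omega$, the same bound holds for $\|u\|_{L^2(A,dx)}$, and $A$ may be a half-ball at the boundary.

Taking $\sigma<H$ bounds $u-\bar u_i$ on compact subsets of $C_i$. This handles the first term, and the second term near the global minima. Taking $\sigma=H+\eta$ gives $|\bar u_i|\le e^{(H+2\eta)/h}\cE(u)^{1/2}$ for every fixed $\eta>0$.

Now let $f(x)>0$. By \textbf{[H-Wells]}, there are a neighborhood $A$ of $x$ and $\sigma>\mathsf H_f(x)$ with $\inf_Af>0$ and $\sigma-\inf_Af<H$. So both $\|u1_A\|$ and $|\bar u_i|\mu(A)^{1/2}$ are at most $e^{(H-c)/h}\cE(u)^{1/2}$. We conclude by compactness.
\end{proof}

Let $\cE_z$ be the form $\cE$ with the integral restricted to $U_z$.

\begin{lemma}\label{gate}
For each gate $z$ there is a series of the form \eqref{cz} with the following property. For every $N$ there is $\theta_z\in C^\infty(\overline U_z)$ such that:
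\begin{itemize}
\item $\theta_z=1_{\{t>0\}}$ on $\{|t|^p\ge r\}$, and $\theta_z=0$ on $\pa\Omega$ if $p=1$;
\item $|\theta_z|+|\nabla\theta_z|\le h^{-C}$ and $\cE_z(\theta_z)=O(\eh)$;
\item for all $u\in H^1_0(\Omega)$,
\begin{equation}\label{loc}
\big|\cE_z(\theta_z,u)-\eh c_z(\bar u_{z^+}-\bar u_{z^-})\big|\le Ch^N\big(\eh\cE(u)\big)^{1/2}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
In the chart, let $\pa$ and $\dv$ be the Euclidean gradient and divergence. Let $G=\sqrt{\det g}\,(g^{jk})$, where $g$ is the metric, so that $G(0)=\mathrm{diag}(g_0,\dots,g_{d-1})$. Define the current
\[
J[\theta]=\tfrac h2(\pi h)^{-d/2}e^{-2f/h}G\,\pa\theta,\qquad\text{so that}\qquad \cE_z(\theta,u)=\int_{U_z}J[\theta]\cdot\pa u\,dt\,dy .
\]

\emph{Step 1: formal solution.} Put $t=h^{1/p}T$ and $y=sY$. We solve $\dv J[\theta]=0$ with
\[
\theta=\theta_0(T)+e^{-2T^p}\sum_{k\ge1}s^kP_k(T,Y),
\]
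where the $P_k$ are polynomials. For $p=2$ we take $\theta_0=\sqrt{2/\pi}\int_{-\infty}^Te^{-2\tau^2}d\tau$. For $p=1$ we take $\theta_0=1-e^{-2T}$ and require $P_k(0,Y)=0$.

Expanding $G$ at $0$ gives equations $\mathcal LP_k=R_k$. Here $R_k$ is a polynomial determined by $P_1,\dots,P_{k-1}$, and
\[
\mathcal LP=\begin{cases}g_0\,\pa_T(\pa_TP-4TP)+\sum_{j\ge1}g_j(\pa_{Y_j}^2P-4Y_j\pa_{Y_j}P)&(p=2),\\ g_0\,\pa_T(\pa_TP-2P)&(p=1).\end{cases}
\]
For $p=2$, $\mathcal L$ sends $T^mY^\alpha$ to $-4\big(g_0(m+1)+\sum_jg_j\alpha_j\big)T^mY^\alpha$ plus terms of lower degree. So it is bijective on polynomials. For $p=1$, it maps the polynomials vanishing at $T=0$ bijectively onto all polynomials. The $P_k$ therefore exist and are unique.

We define the series of $c_z$ as the formal flux $\eh^{-1}\int J[\theta]^t(0,y)\,dy$, computed term by term by Gaussian integration. The problem is invariant under $(s,Y)\mapsto(-s,-Y)$ if $p=1$, and under $(s,T,Y,\theta)\mapsto(-s,-T,-Y,1-\theta)$ if $p=2$. So only integer powers of $h$ occur after the leading factor. The leading factors in \eqref{cz} follow from
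\[
g_0=\frac{2^{(d-1)/2}\,\pa_nf(z)}{\sqrt{\det\Hess f|_{\pa\Omega}(z)}}\quad(p=1),\qquad
g_0=\frac{2^{d/2-1}|\lambda_-(z)|}{\sqrt{|\det\Hess f(z)|}}\quad(p=2).
\]

\emph{Step 2: an exactly conserved current.} Write $\mathcal O_k$ for a function or field on $U_z$ bounded by
\[
Ch^k(1+|T|+|Y|)^Ce^{-2(H+|y|^2)/h}.
\]
An $\mathcal O_k$ term supported at a fixed positive distance from $z$ is $\mathcal O_{k'}$ for every $k'$, since $|T|+|Y|\ge c/s$ there. If a field $R$ is $\mathcal O_k$, then $|R|^2e^{2f/h}$ is at most $h^{2k}e^{-2H/h}e^{-2T^p-2|Y|^2}$ times a polynomial weight. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{negl}
\Big|\int_{U_z}R\cdot\pa u\,dt\,dy\Big|\le Ch^{k-1/2}(\eh\cE(u))^{1/2}.
\end{equation}

Let $k=N+1$. Let $\theta^{(n)}$ be the series truncated at order $n$, and $J=J[\theta^{(n)}]$. Then $J=\mathcal O_{-C}$, and by Taylor's formula $\dv J=\mathcal O_k$ for $n$ large. Take cut-offs $\zeta_0(t)$ and $\zeta_1(y)$, equal to $1$ near $0$ and supported in $\{|t|^p<r\}$ and $\{|y|^2<r/2\}$. Set
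\[
\theta_z=1_{\{t\ge0\}}+\zeta_0\,(\theta^{(n)}-1_{\{t\ge0\}}),\qquad
\tilde J=\zeta_1J-\Big(\int_0^t\dv(\zeta_1J)(t',y)\,dt'\Big)e_t ,
\]
where $e_t$ is the first coordinate vector. The first two properties of $\theta_z$ follow from this formula and the change of variables to $(T,Y)$.

The field $\tilde J$ is divergence-free and supported in $\{|y|^2<r/2\}$. So its flux $\mathsf j=\int\tilde J^t(t,y)\,dy$ does not depend on $t$. Evaluating at $t=0$ gives $\mathsf j=\eh(c_z+O(h^{N+1}))$ for $n$ large.

\emph{Step 3: integration by parts.} Let $\zeta_2(t)$ equal $1$ on $\{|t|^p\le r\}$ and be supported in $\{|t|^p<2r\}$. By Step 2, $J[\theta_z]-\zeta_2\tilde J=\mathcal O_k$. Since $u=0$ on $\pa\Omega$,
\[
\int\zeta_2\tilde J\cdot\pa u=-\int\zeta_2'\tilde J^t\,u .
\]
The function $-\zeta_2'\tilde J^t$ vanishes outside $U_z^+\cup U_z^-$, has integral $\pm\mathsf j$ on $U_z^\pm$, and is $O(h^{-C}e^{-2H/h})$. By Lemma~\ref{poinc}, the right side therefore equals
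\[
\mathsf j\,(\bar u_{z^+}-\bar u_{z^-})+O(e^{-(H+c)/h})\,\cE(u)^{1/2}.
\]
With \eqref{negl}, this proves \eqref{loc} with $\mathsf j$ in place of $\eh c_z$. Since $\cE_z(\theta_z)=O(\eh)$ and $\mathsf j\ge cs\eh$, it also shows that $|\bar u_{z^+}-\bar u_{z^-}|\le Cs^{-1}(\cE(u)/\eh)^{1/2}$. Hence $\mathsf j$ may be replaced by $\eh c_z$.
\end{proof}

We now glue these profiles. The compact sets $\overline C_i\setminus\bigcup_zU_z$ are pairwise disjoint and do not meet $\pa\Omega$. They meet $\overline U_z$ only on the faces $|t|^p=2r$. Given a vector $v$, consider the function equal to $v_i$ near the $i$-th of these sets, and to $v_{z^-}+(v_{z^+}-v_{z^-})\theta_z$ on $U_z$. It is well defined and smooth on a neighborhood of the union of the clusters.

Multiply this function by a fixed cut-off that equals $1$ near the clusters and vanishes near the rest of $\{f\le H\}$. We obtain $\chi_v\in H_0^1(\Omega)$, linear in $v$, with $\overline{\chi_v}=v$. All the terms created by the cut-off are supported in $\{f\ge H+c\}$. Summing \eqref{loc} over the gates gives, for all $u\in H^1_0(\Omega)$,
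\begin{equation}\label{key}
\big|\cE(\chi_v,u)-\eh Q(v,\bar u)\big|\le Ch^N|v|\,(\eh\cE(u))^{1/2}.
\end{equation}
We also have
\begin{equation}\label{key2}
\cE(\chi_v)=O(\eh|v|^2),\qquad\Big\|\chi_v-\sum_{i\text{ deep}}v_i1_{C_i}\Big\|=O(e^{-c/h}|v|).
\end{equation}

\subsection{Proofs of Theorem~\ref{t1} and Corollary~\ref{cor}}\label{s23}

Fix a large $N$. Below, $C_0$ denotes constants that do not depend on $N$. Write $u=u_h$ and $\lambda_h=\eh\Lambda$.

\emph{Step 1: reduction to the network.} Use $\chi_{\psi^K}$ as a test function. By \eqref{key} and \eqref{key2},
\begin{equation}\label{up}
\Lambda\le\Lambda_K+O(h^{N-C_0})\qquad\text{for every cluster }K.
\end{equation}
In particular $\Lambda=O(1)$, and Lemma~\ref{poinc} yields
\begin{equation}\label{flat}
u=\sum_{i\text{ deep}}\bar u_i1_{C_i}+O(e^{-c/h})\ \text{ in }L^2(\mu),\qquad M(\bar u)=1+O(e^{-c/h}).
\end{equation}
Since $\bar u_i\ge0$ and $\mu(\Omega)=O(1)$, it follows that $c\le\lp u,1\rp\le C$. The first estimate in \eqref{conc} follows as well. Next insert \eqref{key}, \eqref{key2} and \eqref{flat} into $\cE(\chi_v,u)=\lambda_h\lp\chi_v,u\rp$. This gives
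\begin{equation}\label{red}
Q\bar u=\Lambda M\bar u+O(h^N),
\end{equation}
and in particular $\bar u=O(1/s)$.

\emph{Step 2: the quasi-stationary distribution.} Let $\cT=\bigoplus_K\cT_K$ and $V=M^{1/2}\bar u$. By \eqref{red},
\[
V=(\Lambda/s)\,\cT V+O(h^N/s),\qquad |V|=1+O(e^{-c/h}).
\]
The norm of $\cT$ is $s/\min_K\Lambda_K$. Together with \eqref{up}, this gives $\Lambda=\min_K\Lambda_K+O(h^{N-C_0})$, and in particular $\Lambda\ge cs$.

By \eqref{gap} and the definition of $\cR$, the eigenvalues of $\cT$ other than $s/\Lambda_K$, $K\in\cR$, are at distance at least $h^{C_0}$ from $s/\Lambda$. So $V$ is within $O(h^{N-C_0})$ of a combination of the vectors $M^{1/2}\psi^K$, $K\in\cR$. Applying $\Lambda Q^{-1}M^{1/2}$ and using \eqref{red} again, we get
\begin{equation}\label{dec}
\bar u=\sum_{K\in\cR}\tau_K\psi^K+O(h^{N-C_0}).
\end{equation}
By \eqref{flat}, $\tau_K=\lp u,1_K\rp+O(h^{N-C_0})$ and $\sum_{K\in\cR}\tau_K=\lp u,1\rp+O(h^{N-C_0})$. As $N$ is arbitrary, this proves the first formula in \eqref{main} and the formula for $\lambda_h$.

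\emph{Step 3: the exit point.} For a cluster $K$, take a fixed cut-off $0\le\Phi\le1$ equal to $1$ near $K$. Choose it so that its support meets $\{f\le H\}$ only in $K$, and meets $\pa\Omega$ only inside $\bigcup_{z\in K}\Sigma_z$. Then $\cE(\Phi)=O(\eh e^{-c/h})$. By \eqref{exit} and the Cauchy--Schwarz inequality,
\[
\sum_{z\in K}\rho_h(\Sigma_z)\ge\int\Phi\,d\rho_h=\nu_h(K)+O(e^{-c/h}).
\]
The right sides add up to $1+O(e^{-c/h})$ and the left sides to at most $1$. This proves \eqref{conc}, for arbitrarily small $\Sigma_z$.

Let $z$ be a boundary gate and $F\in C_c^\infty(\{|y|^2<3r\})$. Put $\Phi=F(y)(1-\theta_z)$ on $U_z$, extended by $0$. Then $\Phi=F$ on $\pa\Omega$, $\lp u,\Phi\rp=O(e^{-c/h})$ and $\cE(\Phi)=O(\eh)$.

First take $F=1$ on $\{|y|^2\le2r\}$. Then $\nabla\Phi=-\nabla\theta_z$ in $U_z$, except on a subset of $\{f\ge H+r\}$. So \eqref{exit}, \eqref{loc} and \eqref{conc} give
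\begin{equation}\label{rz}
\rho_h(\Sigma_z)=\frac{c_z\,\bar u_{z^+}}{\Lambda\lp u,1\rp}+O(h^{N-C_0}).
\end{equation}
With \eqref{dec}, this proves the second formula in \eqref{main}.

For \eqref{smoothF} it remains to treat the case $F(0)=0$. By \eqref{key} and \eqref{red},
\[
\cE(u-\chi_{\bar u})=\eh\big(\Lambda-Q(\bar u)+O(h^{N-C_0})\big)=O(\eh h^{N-C_0}).
\]
Hence $\cE(u,\Phi)=\bar u_{z^+}\cE_z(\theta_z,\Phi)+O(\eh h^{N/2-C_0})$. In the variables $(T,Y)$, the integral $\eh^{-1}\cE_z(\theta_z,\Phi)$ has no term of order $s^0$, and its term of order $s$ is odd in $Y$. It is therefore $O(h)$. Since $\bar u_{z^+}/\Lambda=O(1)$ by \eqref{rz}, formula \eqref{exit} gives $\int F\,d\rho_h=O(h)$. The last assertions of Theorem~\ref{t1} follow from Proposition~\ref{p1}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
There is one cluster, and $M^{-1}Q=\mathrm{diag}(\kappa_1,\kappa_2)+O(s)$. If $\kappa_1<\kappa_2$, this gives $\psi_2=O(s)$. If $\kappa_1=\kappa_2=\kappa$, then by \eqref{cz}
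\[
(Q-\kappa M)(v)=\gamma s\,(v_1-v_2)^2+O(h|v|^2)
\]
with a constant $\gamma>0$. Hence $\Lambda_K=\kappa+O(h)$, and the eigenvalue equation gives $\psi_1-\psi_2=O(s)$. In both cases we conclude by \eqref{main}.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

For fixed $h$, the vector $\omega(h,\tilde f)=(\omega_K)_{K\in\cR}$ depends continuously on $\tilde f\in\mathcal F$, because the principal eigenvalue is simple. Let $\omega^*$ be a probability vector on $\cR$ with positive rational entries, and let $l\ge1$ be an integer. The set
\[
\mathcal G(\omega^*,l)=\{\tilde f\in\mathcal F:\ |\omega(h,\tilde f)-\omega^*|<1/l\ \text{ for some }h<1/l\}
\]
is open. By Theorem~\ref{t1}, any $\tilde f$ belonging to all these sets has $\mathcal S(f)$ as its set of limit points. By Baire's theorem it suffices to show that each $\mathcal G(\omega^*,l)$ is dense.

Take an element of $\mathcal F$ and call it $f$ again. Fix $0\le\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$, not identically zero, and an integer $k\ge2$. For $b\in[0,1]^{\cR}$ define, in normal coordinates at the global minima,
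\[
f_b=f+h^k\sum_{K\in\cR}b_K\sum_{x\in K,\ f(x)=0}\varphi\Big(\frac{\cdot-x}{\sqrt h}\Big).
\]
Then $\|f_b-f\|_{C^j}=O(h^{k-j/2})$. So, for $k$ large and $h$ small, all the $f_b$ lie in any prescribed neighborhood of $f$ in $\mathcal F$. Write $\omega(b)=\omega(h,f_b)$.

\emph{Claim: if $b_K=1$ and $b_{K'}=0$ for some $K,K'\in\cR$, then $\omega_K(b)\to0$ as $h\to0$, uniformly in $b$.}

The measure $\mu_b$ associated with $f_b$ has density $1+O(h^{k-1})$ with respect to $\mu$. It coincides with $\mu$ on the support of every $\nabla\chi_v$. So Lemma~\ref{poinc}, \eqref{key} and Step~1 of Section~\ref{s23} hold for $f_b$, uniformly in $b$, with the same $Q$ and with $M$ replaced by the mass matrix $M_b$ of $\mu_b$.

We have $M_b\le M$ everywhere, $M_b=M$ on $K'$, and $M_b\le(1-ch^{k-1})M$ on $K$. Thus the rescaled principal eigenvalue for $f_b$ satisfies $\Lambda\le\Lambda_{K'}+O(h^{N-C_0})$. Let $K''$ be either $K$ or a cluster that is not leading. Since $\Lambda_K=\Lambda_{K'}+O(h^\infty)$ and $\Lambda_K\ge cs$,
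\[
Q\ge(\Lambda_{K'}+h^{C_1})M_b\qquad\text{on vectors supported in }K'',
\]
where $C_1$ depends on $k$ but not on $N$. Pairing \eqref{red} with the restriction $\bar u|_{K''}$ gives $M_b(\bar u|_{K''})=O(h^{N-C_0-C_1})$. For $N$ large, \eqref{flat} then shows that $\nu_h(K'')\to0$. This proves the claim.

Now fix $h<1/l$ small. By Brouwer's theorem, the map
\[
b\longmapsto\Big(\min\big\{1,\max\{0,\ b_K+\omega_K(b)-\omega^*_K\}\big\}\Big)_{K\in\cR}
\]
has a fixed point $b$. At this point, $b_K<1$ implies $\omega_K(b)\le\omega_K^*$, and $b_K>0$ implies $\omega_K(b)\ge\omega_K^*$. By the claim, $b$ cannot have both a coordinate equal to $1$ and a coordinate equal to $0$. So either $\omega_K(b)\le\omega^*_K$ for all $K$, or $\omega_K(b)\ge\omega^*_K$ for all $K$. Both vectors have sum one, hence $\omega(b)=\omega^*$ and $f_b\in\mathcal G(\omega^*,l)$. \qed

\subsection{Proof of Theorem~\ref{t3}}

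Let $\phi_i$ be the positive normalized eigenfunction for $\ell_i$, extended by zero to an element of $H_0^1(\Omega)$. Let $\chi_i$ be the quasi-mode $\chi_v$ for the $i$-th basis vector $v$. It belongs to $H_0^1(\Omega_i)$, so $\ell_i=O(\eh)$. Since $\phi_i$ vanishes on $B_j$, Lemma~\ref{poinc} shows that $\phi_i=m_i^{-1/2}1_{C_i}+O(e^{-c/h})$ in $L^2(\mu)$. Applying \eqref{key} to $\cE(\chi_i,\phi_i)=\ell_i\lp\chi_i,\phi_i\rp$, we obtain
\begin{equation}\label{li}
\lp\phi_i,1_{C_i}\rp=\sqrt{m_i}+O(e^{-c/h}),\qquad \ell_i=\eh\big(\Lambda_{\overline C_i}+O(h^\infty)\big).
\end{equation}

For $\varphi\in H_0^1(\Omega)$, Green's formula in $\Omega_i$ reads
\[
\mathcal J_i(\varphi):=\ell_i\lp\phi_i,\varphi\rp-\cE(\phi_i,\varphi)=\frac h2(\pi h)^{-d/2}\int_{\pa B_j\cap\pa\Omega_i}\varphi\,|\pa_n\phi_i|\,e^{-2f/h}.
\]
We define
\begin{equation}\label{w}
w=\mathcal J_1(\phi_2)>0 .
\end{equation}
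Note also that $\da_i=f$ on $C_i$. Indeed, almost every descending gradient line in $C_i$ converges to $x_i$. Below, $\eta>0$ is arbitrarily small and fixed.

\emph{Step 1: upper bounds.} We show that
\begin{equation}\label{agmon}
\|e^{\da_i/h}\phi_i\|+\|e^{\da_i/h}\nabla\phi_i\|\le e^{\eta/h}.
\end{equation}
Let $\psi$ be the distance to $x_i$ for the weight $(1-\delta)(|\nabla f|-\delta)_+$. It vanishes near $x_i$, is constant near each critical point, and satisfies $|\nabla\psi|\le(1-\delta)|\nabla f|$. Since the critical points are isolated, $\psi\to\da_i$ uniformly as $\delta\to0$. The function $W=e^{(\psi-f)/h}\phi_i$ satisfies Agmon's identity
\[
\int h^2|\nabla W|^2+\big(|\nabla f|^2-|\nabla\psi|^2-h\Delta f\big)W^2\,dx=2h\ell_i\int W^2dx .
\]
Localize the left side with a fixed quadratic partition of unity, at a cost $O(h^2)\int W^2$. Choose the pieces around critical points to be supported where $\psi$ is constant.

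Away from the critical points, the form is at least $c$. A critical point of $\Omega_i$ other than $x_i$ is not a minimum, so near it the form is at least $ch$ by the harmonic approximation. Near $x_i$ the form is nonnegative and $\psi=0$. Hence $\int W^2dx\le Ch^{d/2}$. The identity then bounds $\nabla W$, and \eqref{agmon} follows by taking $\delta$ small.

Since $\da_1+\da_2\ge S$, and $\da_i+f\ge S$ on $C_j$, we deduce from \eqref{agmon} that
\begin{equation}\label{small}
w+\lp\phi_1,\phi_2\rp+\lp\phi_i,1_{C_j}\rp\le e^{-(S-\eta)/h}.
\end{equation}

\emph{Step 2: lower bound on $w$.} The function $W_i=e^{-f/h}\phi_i$ is a positive solution of $h^2\Delta W_i=(|\nabla f|^2+O(h))W_i$ in $\Omega_i$. We claim that, locally uniformly in $\Omega_i$,
\begin{equation}\label{grad}
h|\nabla\ln W_i|\le|\nabla f|+o(1).
\end{equation}
Take $h_n\to0$ and $y_n\to y_*\in\Omega_i$. By Harnack's inequality and elliptic regularity, a subsequence of the functions $W_i(\exp_{y_n}(h_n\,\cdot))/W_i(y_n)$ converges in $C^1_{\rm loc}$. The limit is a positive solution of $\Delta W=k^2W$ on $\mathbb R^d$, with $k=|\nabla f(y_*)|$. Every such solution is the integral of the functions $y\mapsto e^{k\,e\cdot y}$, $|e|=1$, against a positive measure (see \cite{CL}; for $k=0$ this is Liouville's theorem). So $|\nabla W|\le kW$, which proves \eqref{grad}.

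By \eqref{agmon}, $W_i^2$ has almost all its mass in any fixed neighborhood of $x_i$. With \eqref{grad}, this gives $W_i(x_i)\ge e^{-\eta/h}$.

Choose a path in $\Omega$ from $x_1$ to $x_2$ of Agmon length at most $S+\eta$. Let $y$ be its first point in $B_2$. The part before $y$ has length at most $S-f(y)+\eta$. For $y'\in\pa B_2$ within a small distance $\delta$ of $y$, let $y'_\delta\in\Omega_1$ be the point at distance $\delta$ from $y'$ on the normal. Integrating \eqref{grad} along this path, and along a path in $C_2$, gives
\[
W_1(y'_\delta)\ge e^{-(S-f(y)+3\eta+C\delta)/h},\qquad W_2(y')\ge e^{-(f(y)+2\eta+C\delta)/h}.
\]
At scale $h$ the equation has bounded coefficients. So Harnack's inequality along $O(\delta/h)$ balls of radius comparable to $h$, followed by Hopf's lemma, gives $|\pa_nW_1(y')|\ge e^{-C\delta/h}W_1(y'_\delta)$.

The integrand in \eqref{w} is $W_2|\pa_nW_1|\ge0$. As $\eta$ and $\delta$ are arbitrary, $\liminf h\ln w\ge-S$. With \eqref{small}, we conclude that $h\ln w\to-S$.

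\emph{Step 3: the two-level system.} Put $\|\varphi\|_1^2=\|\varphi\|^2+\cE(\varphi)$ and $\delta_h=e^{-(S-H/10)/h}$. The value $\mathcal J_i(\varphi)$ does not change if $\varphi$ is multiplied by a cut-off supported in $2B_j$ and equal to $1$ on $B_j$. Since $\da_i\ge S-H/20$ on $2B_j$, \eqref{agmon} gives
\[
|\mathcal J_i(\varphi)|\le h\,\delta_h\|\varphi\|_1 .
\]

Under \textbf{[H-Well]}, $L$ has exactly two Dirichlet eigenvalues in $[0,\sqrt h/2)$ (\cite[Theorem 3.2.3]{HN}, see \cite[Lemma 1]{LN}). Let $\Pi$ be the corresponding spectral projector. For $\varphi=(1-\Pi)\phi_i$ we have
\[
c\sqrt h\,\|\varphi\|_1^2\le\cE(\varphi)-\ell_i\|\varphi\|^2=-\mathcal J_i(\varphi),
\]
so $\|\varphi\|_1=O(\delta_h)$. By \eqref{small}, the Gram matrix of $\Pi\phi_1,\Pi\phi_2$ is $I+O(\delta_h)$. Therefore
\begin{equation}\label{ua}
u_h=a_1\phi_1+a_2\phi_2+O(\delta_h)\ \text{ for }\|\cdot\|_1,\qquad a_i=\lp u_h,\phi_i\rp>0 .
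\end{equation}

Now $\mathcal J_i(u_h)=(\ell_i-\lambda_h)a_i$ and $\mathcal J_i(\phi_i)=0$. Moreover, by \eqref{small} and Step 2,
\[
\mathcal J_2(\phi_1)-w=(\ell_2-\ell_1)\lp\phi_1,\phi_2\rp=O(e^{-c/h})\,w .
\]
Applying $\mathcal J_i$ to \eqref{ua} thus gives, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{two}
(\ell_i-\lambda_h)\,a_i=w\,a_j\big(1+O(e^{-c/h})\big)+O(\delta_h^2).
\end{equation}
One of the $a_j$ is at least $1/2$. Since $\delta_h^2=o(w)$ and $\ell_i-\lambda_h=O(\eh)$, equation \eqref{two} shows that the other is at least $cw/\eh\ge e^{-(S-2H+\eta)/h}$. So $\delta_h/a_j$ and $\delta_h^2/(wa_j)$ are exponentially small for both $j$, and the last term in \eqref{two} can be absorbed in the first.

Let $q=a_1/a_2$. Dividing the equations \eqref{two} by $wa_i$ and subtracting them, we find
\[
\xi=\sinh(\ln q)+O(e^{-c/h})\cosh(\ln q),\qquad\text{hence}\qquad q=\big(\xi+\sqrt{1+\xi^2}\big)\big(1+O(e^{-c/h})\big).
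\]
Finally, \eqref{li}, \eqref{small} and \eqref{ua} give $\lp u_h,1_{C_i}\rp=a_i\sqrt{m_i}\,(1+O(e^{-c/h}))$. This proves \eqref{cross}.

\emph{Step 4: the two consequences.} In case i), \eqref{li} gives $h^C\eh\le\ell_2-\ell_1\le C\eh$. So $h\ln\xi\to S-2H$, and \eqref{cross} gives the result.

In case ii), we may assume $R<S-H/20$. Nearly minimizing paths from $x_i$ to points of $\{\da_i<R\}$ stay in that set. So $\iota$ maps $\{\da_1<R\}$ onto $\{\da_2<R\}$, and $\{\da_i<R\}$ does not meet $B_j$. Fix $R'\in(S/2,R)$ and a Lipschitz cut-off $\zeta$, equal to $1$ on $\{\da_1\le R'\}$ and supported in $\{\da_1<R\}$. By \eqref{agmon},
\[
\cE(\zeta\phi_1)-\ell_1\|\zeta\phi_1\|^2=\frac h2\int|\nabla\zeta|^2\phi_1^2\,d\mu=O(e^{-2(R'-\eta)/h}).
\]
Use $(\zeta\phi_1)\circ\iota^{-1}\in H_0^1(\Omega_2)$ as a test function for $\ell_2$, and then exchange the two wells. We get $|\ell_1-\ell_2|=O(e^{-2(R'-\eta)/h})$. Since $2R'>S$, this gives $\xi=O(e^{-c/h})$. As $m_1/m_2=1+O(e^{-c/h})$, we conclude by \eqref{cross} and \eqref{conc}. \qed

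\subsection{Proof of Theorem~\ref{t4}}

Put $\beta=2/h$ and define
\[
I_0(x)=\int_a^xe^{\beta f},\qquad I_{k+1}(x)=\int_a^xe^{\beta f(y)}\Big(\int_a^ye^{-\beta f}I_k\Big)dy,\qquad U(x,\kappa)=\sum_{k\ge0}(-\kappa)^kI_k(x).
\]
The function $U$ solves $(e^{-\beta f}U')'=-\kappa e^{-\beta f}U$, with $U=0$ and $e^{-\beta f}U'=1$ at $a$. So $\kappa_*=\beta\lambda_h$ is the first zero of $U(b,\cdot)$, and $U(\cdot,\kappa)>0$ on $(a,b)$ for $0\le\kappa\le\kappa_*$. With $P(x,\kappa)=\int_a^xU(\cdot,\kappa)e^{-\beta f}$, we have
\begin{equation}\label{quot}
\nu_h([a,x])=\frac{P(x,\kappa_*)}{P(b,\kappa_*)},\qquad\rho_h(\{a\})=\frac1{\kappa_*P(b,\kappa_*)}.
\end{equation}
Poincar\'e's inequality gives $\kappa_*\ge e^{-C\beta}$. A cut-off around the strict local minimum, used as a test function, gives $\kappa_*\le e^{-c\beta}$.

\emph{Step 1: reduction to finitely many integrals.} The quantity $I_k(x)$ is the integral of $e^{\beta\Psi}$ over a simplex of dimension $2k+1$, where $\Psi$ is an alternating sum of values of $f$ at ordered points. Thus $\Psi\le\max|f|+\int_a^b|f'|$, uniformly in $k$, and
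\[
I_k\le e^{C\beta}(b-a)^{2k+1}/(2k+1)!\,.
\]
For $0\le\kappa\le\kappa_*$, the functions $U,U',U''$ and $\pa_\kappa U$ are therefore $O(e^{C\beta})$. The truncations $U_n,P_n$ of the series at order $n$ have errors $O(e^{(C-cn)\beta})$.

Since $U'(a)\ge e^{-C\beta}$, the bound on $U''$ gives $U\ge e^{-C\beta}(x-a)$ on an interval of length $e^{-C\beta}$ starting at $a$. Hence both $P(b,\kappa_*)$ and $\int_a^bU(\cdot,\kappa)U(\cdot,\kappa_*)e^{-\beta f}$ are at least $e^{-C\beta}$. Green's formula reads
\[
(\kappa_*-\kappa)\int_a^bU(\cdot,\kappa)U(\cdot,\kappa_*)e^{-\beta f}=-U(b,\kappa)\,U'(b,\kappa_*)\,e^{-\beta f(b)}.
\]
It follows that $\kappa_*-\kappa\le e^{C\beta}U(b,\kappa)$ for $0\le\kappa\le\kappa_*$.

Fix $A$ large, and then $n$ so large that the truncation errors are at most $e^{-A\beta}$. Define
\[
\tilde\kappa=\min\{\kappa\ge0:\ U_n(b,\kappa)\le e^{-A\beta}\}.
\]
Then $\tilde\kappa\le\kappa_*$ and $U(b,\tilde\kappa)\le2e^{-A\beta}$, so $\kappa_*-\tilde\kappa\le2e^{(C-A)\beta}$. For $A$ large, replacing $(P,\kappa_*)$ by $(P_n,\tilde\kappa)$ changes the quotients in \eqref{quot} by $o(1)$.

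Fix $x$, and let $q(\beta)$ be one of the two modified quotients. It is a semialgebraic function of $e^{-A\beta}$ and of the finitely many integrals $I_k(b)$, $\int_a^xI_ke^{-\beta f}$ and $\int_a^bI_ke^{-\beta f}$, $k\le n$. By the Tarski--Seidenberg theorem, for each real $\tau$ the condition $q(\beta)>\tau$ is a finite Boolean combination of sign conditions on real polynomials in these quantities.

\emph{Step 2: these signs are eventually constant.} By Fubini's theorem, each such polynomial has the form
\[
\sum_j\gamma_j\int_{D_j}e^{-\beta\Psi_j}=\beta\int_{\mathbb R}e^{-\beta E}V(E)\,dE,\qquad V(E)=\sum_j\gamma_j\operatorname{vol}\{y\in D_j:\Psi_j(y)\le E\}.
\]
Here the sum is finite, the $\gamma_j$ are real, the $D_j$ are compact polytopes, and $\Psi_j$ is analytic near $D_j$. The function $V$ is bounded and vanishes for $E$ very negative.

The volume of the fibers of a bounded, globally subanalytic family is a polynomial in globally subanalytic functions of the parameter and their logarithms \cite{LR,CLR}. So $V$ is definable in the structure $\mathbb R_{\rm an,exp}$, which is o-minimal \cite{DMM}. In particular, $\{V>0\}$ and $\{V<0\}$ are finite unions of points and intervals.

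There are two cases. If $V=0$ almost everywhere, the polynomial vanishes for all $\beta$. Otherwise there is $E_0$ such that $V=0$ almost everywhere below $E_0$, and $V$ has a constant strict sign on some interval $(E_0,E_0+\eta)$. This interval contributes at least $ce^{-\beta(E_0+\eta/2)}$ in absolute value to the integral, and the remainder is $O(e^{-\beta(E_0+\eta)})$. So the polynomial has the same sign for all large $\beta$.

Consequently, for every real $\tau$, the inequality $q(\beta)>\tau$ is either true for all large $\beta$ or false for all large $\beta$. As $q$ is bounded, it converges. Thus $\rho_h(\{a\})$ converges, and so does $\nu_h([a,x])$ for every $x$. This proves the theorem. \qed

\end{document}
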